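\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\F{\mathbb{F}}
\def\ep{\epsilon}
\def\dC{d_{\rm CBM}}
\def\hp{\hat\phi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\CO}{CO}

\begin{document}
\title{Universality of the contact Banach-Mazur distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the contact Banach-Mazur distance $\dC$ between the contact forms of an arbitrary closed co-oriented contact manifold of dimension at least three. We show that every separable metric space embeds into the space of continuous contact forms with distortion at most $10$, by a map which preserves all distances below a prescribed bound. In particular, every bounded separable metric space embeds isometrically. The same holds for smooth forms up to an arbitrarily small additive error, and this error cannot be removed. Rosen and Zhang had obtained finite-dimensional quasi-flats for standard spheres and for co-sphere bundles of surfaces. Our proof uses no filling. It rests on a Lagrangian intersection property of contactomorphisms with bounded conformal factor.
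\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Non-linear versions of the Banach-Mazur distance entered symplectic geometry through a proposal of Ostrover and Polterovich. Their large-scale geometry was first explored by Stojisavljevi\'c and Zhang \cite{SZ18} and by Usher \cite{Ush18}, who used filtered symplectic homology of Liouville domains. Rosen and Zhang \cite{RZ20} introduced a counterpart for contact forms, and bounded it from below by passing to a Liouville filling. This paper determines which metric spaces embed quasi-isometrically into the space of contact forms. The answer does not depend on the contact manifold, fillable or not.

\subsection{Contact Banach-Mazur distance}
Throughout, $(M,\xi=\ker\alpha_0)$ is a closed co-oriented contact manifold of dimension $2n-1\geq 3$. Set
\[ O_\xi(\alpha_0)=\{e^f\alpha_0 \mid f\in C^\infty(M)\},\qquad \overline O_\xi(\alpha_0)=\{e^f\alpha_0\mid f\in C^0(M)\}. \]
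Following Definition 1.12 in \cite{RZ20}, define
\[ \dC(\alpha,\beta)=\inf\{\|g\|_\infty \mid \phi^*\beta=e^g\alpha \text{ for some } \phi\in{\rm Cont}_0(M,\xi)\}. \]
This is a pseudo-metric on $\overline O_\xi(\alpha_0)$. Since $\dC(e^f\alpha,e^g\alpha)\leq\|f-g\|_\infty$, this space is separable and $O_\xi(\alpha_0)$ is dense in it.

Theorem 1.20 in \cite{RZ20} gives quasi-isometric embeddings of $(\R^N,|\cdot|_\infty)$ into $O_\xi(\alpha_0)$ for all $N$, when $M$ is a standard sphere or the unit co-sphere bundle of an oriented surface of positive genus. Cristofaro-Gardiner and Hind \cite{CGH23} found dynamically convex quasi-flats for $S^3$. For related distances between domains, Zhang and Zhu \cite{ZZ26} constructed isometric flats in $T^*\T^n$, and Hind and Zhang \cite{HZ26} showed that local compactness fails in $\R^4$. In the overtwisted case, Melistas \cite{Mel20} obtained a bi-Lipschitz half-plane for a variant of $\dC$, and left open the embedding of $\R^N$ for $N>2$.

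\subsection{Results on large-scale geometry}
Our first main result removes the hypothesis on $M$ and replaces $\R^N$ by any separable metric space.

\begin{theorem}\label{thm-main}
Let $(X,d)$ be a separable metric space and let $D>0$. There is a map $\Psi:X\to\overline O_\xi(\alpha_0)$ such that, for all $x,y\in X$,
\[ \tfrac1{10}\,d(x,y)\leq \dC(\Psi(x),\Psi(y))\leq d(x,y), \]
with equality on the right whenever $d(x,y)\leq D$. The forms $\Psi(x)$ can be chosen equal to $\alpha_0$ outside any given non-empty open subset of $M$.
\end{theorem}

In particular, every bounded separable metric space embeds isometrically into $\overline O_\xi(\alpha_0)$. Approximating each $\Psi(x)$ by a smooth form gives the following.

\begin{cor}\label{cor-smooth}
For every $\ep>0$, the estimates of Theorem \ref{thm-main} hold up to an additive error $\ep$ for a map into $O_\xi(\alpha_0)$. Hence a metric space embeds quasi-isometrically into $(O_\xi(\alpha_0),\dC)$ if and only if it lies within bounded distance of a countable subset.
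\end{cor}

The ``only if'' part holds because $O_\xi(\alpha_0)$ is separable. Our second main result gives linear families of contact forms on which no contactomorphism improves the trivial estimate. They are flat balls of infinite dimension and of any radius.

\begin{theorem}\label{thm-flat}
For every $D>0$ there are $\alpha_*\in O_\xi(\alpha_0)$ and a smooth function $\tau:M\to[0,1]$ such that
\[ \dC(e^{F\circ\tau}\alpha_*,\,e^{G\circ\tau}\alpha_*)=\|F-G\|_\infty \]
for all $F,G\in C^0([0,1])$ with $\|F\|_\infty,\|G\|_\infty\leq D$.
\end{theorem}

\begin{remark}
Some additive error is necessary in Corollary \ref{cor-smooth}, even for bounded $X$. By the Arzel\`a-Ascoli theorem, $O_\xi(\alpha_0)$ is a countable union of totally bounded sets. By Baire's theorem, it therefore contains no bi-Lipschitz copy of the unit ball of an infinite-dimensional Banach space. The assumption $\dim M\geq3$ is also necessary, since a contact form on a circle is classified by its length.
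\end{remark}

\begin{remark}
We do not know whether Theorem \ref{thm-main} holds with $D=\infty$, and the constant $10$ is not optimized. All our lower bounds remain valid if ${\rm Cont}_0(M,\xi)$ is replaced by the group of all contactomorphisms preserving the co-orientation.
\end{remark}

\subsection{Contactomorphisms with bounded conformal factor}
If a Lagrangian in the symplectization cannot be displaced, then the value of a contact form along it gives a lower bound for $\dC$. Rigidity of this kind underlies the results for $T^*\T^n$ in \cite{EP00} and \cite{RZ20}. The tori in a Darboux ball can be displaced, however. We place them at the bottom of a \emph{funnel}, a region where the contact form is very small; this is a toric relative of Usher's sinkholes \cite{Ush18}. Theorem \ref{thm-lock} below shows that a contactomorphism whose conformal factor is small compared with the depth of the funnel cannot displace these tori, up to a finite symmetry.

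The proof uses Floer theory below an energy cut-off. This idea goes back to Chekanov \cite{Che98}; see \cite{Ker17} for a use in symplectizations. We combine it with the Mayer-Vietoris property of Varolgunes \cite{Var18} and the closed-open maps of Tonkonog and Varolgunes \cite{TV20}. Reading Floer classes as coordinate functions on the space of tori is an idea from mirror symmetry (cf.~\cite{GV21}). Large distances are handled by a variant of Aharoni's embedding into $c_0^+$ (\cite{Aha74}, \cite{KL08}).

\section{Proofs}
We first state the intersection theorem and set up the Floer theory that it needs. We then prove it, and deduce Theorems \ref{thm-flat} and \ref{thm-main}.

\subsection{Funnels}
Let $SM=(0,\infty)\times M$, with Liouville form $\lambda=r\alpha_0$. For $A\subset SM$ and $c>0$, let $cA$ be the image of $A$ under $r\mapsto cr$. A form $\alpha=e^f\alpha_0$ corresponds to the homogeneous function $h_\alpha=re^{-f}$. A contactomorphism $\phi$ preserving the co-orientation lifts to a diffeomorphism $\hp$ of $SM$ which preserves $\lambda$ and commutes with scaling. The condition $\phi^*\beta=e^g\alpha$ with $\|g\|_\infty\leq\delta$ is equivalent to
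\begin{equation}\label{eq-dist}
|\ln h_\beta\circ\hp-\ln h_\alpha|\leq\delta.
\end{equation}

Every non-empty open subset of $M$ contains a chart $\T^n\times U$, with $U\subset\R^{n-1}$ a ball, in which $\xi$ is the kernel of $d\theta_1+\sum_{i\geq2}y_i\,d\theta_i$. Indeed, polar coordinates give such a chart in the standard sphere, and every proper compact subset of that sphere embeds into any Darboux ball. After shrinking $U$ and changing $\alpha_0$ inside the given open set, we may assume that $\alpha_0$ equals this form on the chart.

The coordinates $(\theta,\mu)$, where $\mu=(r,ry)$, identify the part of $SM$ over the chart with an open subset of $T^*\T^n$. In particular $r$ is a linear function on $\R^n$. Fix concentric balls $U_0\Subset U_1\Subset U_2\Subset U$, and let $\Gamma=\{(r,ry)\mid r>0,\ y\in U_0\}$. We identify subsets of $\Gamma$ with their preimages under $\mu$, and write $L_q=\mu^{-1}(q)$ for the Lagrangian torus over $q$. We regard $v\in\Z^n$ both as a class of loops in $\T^n$ and as a linear function on $\R^n$.

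For each $j\geq1$, choose a $\Z$-basis $w_{j,1},\dots,w_{j,n}\in\Gamma$ of $\Z^n$ and a number $s_j>0$ with the following properties. The cones $\Gamma_j\subset\Gamma$ spanned by these bases are pairwise disjoint, the sequence $s_j$ decreases, and
\begin{equation}\label{eq-basis}
1/s_j\leq r(w_{j,i})\leq 2/s_j,\qquad s_{j+1}/s_j\to0.
\end{equation}
To do so, take a primitive vector $w$ in the $j$-th of a sequence of disjoint open convex subcones of $\Gamma$, and complete it to a basis $w,w'_2,\dots,w'_n$. Then use $(N+1)w+w'_2,\ Nw+w'_2,\dots,Nw+w'_n$ with $N$ large.

When working in $\Gamma_j$, we write $q=\sum_i q_iw_{j,i}$ and $v_i=v(w_{j,i})$, and put $|v|=\sum_i v_i$. We call $v$ \emph{positive} if all $v_i\geq1$. Permutations act by $(\pi q)_i=q_{\pi(i)}$ and preserve the subcone
\[ \Gamma_j^*=\{q\in\Gamma_j\mid (n+1)\max_i q_i<(n+2)\min_i q_i\}. \]

\begin{dfn}
A \emph{funnel region} of level $\ell\in(0,1]$ with parameters $a_k>0$ is a set
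\[ Z=\{r\geq\ell\}\cup\bigcup_{k\geq1}P_k\subset SM,\qquad P_k=\{q\in\Gamma_k\mid q_i\geq a_k\text{ for all }i\}, \]
such that only finitely many $P_k$ meet $\{r<\ell\}$. These indices $k$ are called \emph{present}. For each of them we put $Q_k=P_k\cap\{r\leq1\}$, which is a simplex.
\end{dfn}

\begin{theorem}\label{thm-lock}
For every $B\geq1$ there is an integer $j_0(B)$ with the following property. Let $Z,Z'\subset\{r\geq1/B\}$ be funnel regions with parameters $a_k$ and $a'_k$, where $Z$ has level $1$. Let $1\leq C\leq B$ and $j\geq j_0(B)$, and let $\phi$ be a contactomorphism such that
\begin{equation}\label{eq-sandwich}
\hp(Z)\subset Z'\subset C^{-1}\hp(Z).
\end{equation}
\begin{itemize}
\item[(a)] If $120n^2C\,a_j<s_j$, then $a'_j\leq a_j$.
\item[(b)] If $120n^2C^2a_j<s_j$ and $a'_j\geq a_j/C$, then there is a permutation $\pi$ such that $\hp(L_p)\cap L_{\pi p}\neq\emptyset$ for all $p\in\Gamma_j^*$.
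\end{itemize}
\end{theorem}

\subsection{Floer cohomology below a cut-off}\label{ssec-floer}
All coefficients are in $\F_2$. Fix a cylindrical almost complex structure $J_0$ for $\alpha_0$ which is $\T^n$-invariant over the chart. Let $W$ be the part of $SM$ over $\T^n\times(\overline U_2\setminus U_1)$.

\begin{lemma}\label{lem-conf}
There is $\kappa>0$, smaller than all periods of closed Reeb orbits of $\alpha_0$, with the following property. Let $c>0$, and let $u$ be a connected solution of a Floer-type equation with energy at most $\kappa c$.
\begin{itemize}
\item[(i)] Suppose that on the shell $\{c\leq r\leq2c\}$ we have $J=J_0$ and the Hamiltonian terms are locally constant. If the asymptotic and boundary conditions of $u$ avoid the shell, then $u$ does not cross it.
\item[(ii)] Suppose that on $W$ we have $J=J_0$ and the Hamiltonian terms are functions of $r$. If $u$ stays in $\{r\geq c\}$ and its asymptotic and boundary conditions avoid $W$, then $u$ does not cross $W$.
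\end{itemize}
\end{lemma}

\begin{proof}
In (i), $u$ is holomorphic on the shell, so the claim follows from the monotonicity lemma \cite{Sik94} and scaling. In (ii), consider the projection to $\T^{n-1}\times U$ which forgets $r$ and $\theta_1$. It is holomorphic and it kills the Hamiltonian vector fields on $W$. So the projection of $u|_{u^{-1}(W)}$ is a proper holomorphic curve, and $c$ times its $d\alpha_0$-area is at most the energy of $u$. Apply the monotonicity lemma to this curve.
\end{proof}

Fix $r_0>0$ and $0<E\leq\kappa r_0/2$. We use Hamiltonians which are locally constant, and almost complex structures which equal $J_0$, for $r\leq r_0$ and for large $r$. By Lemma \ref{lem-conf}(i), the solutions of energy at most $E$ that we count stay in a compact set. There are no sphere bubbles, since $SM$ is exact. Thus the standard constructions and gluing identities of Floer theory apply up to energy $E$. We now list the ones we need. They are the truncated forms of those in \cite{FH94}, \cite{Var18} and \cite{TV20}. We only take direct limits of cohomology groups, so no completion is involved.

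The action of a loop $\gamma$ is $\int\gamma^*\lambda+\int H\,dt$. Neither the differential nor the continuation maps for $H\leq H'$ decrease it. For a compact set $A\subset\{r>r_0\}$ and $\sigma\in\R$, put
\[ SH_\sigma(A)=\varinjlim_{H|_A<0}HF^{(\sigma,\sigma+E]}(H),\qquad SH(A)=\bigoplus_\sigma SH_\sigma(A). \]
We also allow closed sets $A\subset\{r>r_0\}$ which contain all points with $r$ large. For these we only use $SH(A):=SH_0(A)$. In both cases, for a cofinal family of $H$, the constant orbits at the two ends of $SM$ lie outside the action window.

\medskip
\noindent{\bf (F1) Products.} The pair-of-pants product makes $SH(A)$ a commutative ring without unit, with $SH_\sigma\cdot SH_{\sigma'}\subset SH_{\sigma+\sigma'}$. Moving the window gives maps $T^c:SH_\sigma\to SH_{\sigma-c}$ for $c\geq0$. For $A'\subset A$, continuation gives a restriction map $SH(A)\to SH(A')$ which respects these structures.

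\medskip
\noindent{\bf (F2) Invariance.} Suppose that $B^{-2}r\leq r\circ\hp\leq B^2r$, that $A$ and $\hp^{-1}A$ lie in $\{r>r_0\}$, and that $E\leq\kappa r_0/(8B^2)$. Then $\hp$ induces an isomorphism $SH(A)\cong SH(\hp^{-1}A)$ which respects (F1) and the action filtration.

Indeed, the shells $\{r_0/2\leq r\leq r_0\}$ and $\hp^{-1}\{r_0/(8B^2)\leq r\leq r_0/(4B^2)\}$ are disjoint. Take $J=J_0$ on the first and $J=\hp^*J_0$ on the second, and do the same on two disjoint shells near the upper end. Either pair of shells confines the solutions, whatever $J$ is elsewhere. So the same data compute both groups and their operations.

\medskip
\noindent{\bf (F3) Convex sets.} Call $H$ \emph{toric} if it is a function of $\mu$ over $\Gamma$ and a function of $r$ elsewhere. Its orbits over $\Gamma$ in the class $v$ fill the tori $L_q$, where $q$ is a critical point of $H+v$. Their action is the critical value. After a small time-dependent perturbation near $L_q$, a non-degenerate critical point of index $i$ contributes a copy of $H^{*-i}(\T^n)$ to the complex \cite{Poz99}. If all orbits in the window lie over $\Gamma$, then by Lemma \ref{lem-conf}(ii) all the solutions that we count stay over the chart. The counts then agree with those in $T^*\T^n$, so they respect the class $v$ and the $\Z$-grading.

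For a compact convex set $Q\subset\Gamma\cap\{r>r_0\}$ this gives
\begin{equation}\label{eq-convex}
SH_\sigma(Q)=\bigoplus_{v:\ \sigma<\min_Q v\leq\sigma+E}T^{-\sigma}z^v\otimes H^*(\T^n).
\end{equation}
Products, the maps $T^c$, and restrictions to convex subsets are as the notation suggests, where $T^{-\sigma}z^v=0$ if $\min_Qv>\sigma+E$.

To see this, let $g$ be a gauge function of a thin strictly convex neighborhood of $Q$. Take $H=f(g)-\ep$, where $f$ is non-decreasing, vanishes on $[0,1]$, is convex until its value is large, and is constant shortly afterwards. These Hamiltonians are cofinal. For a fixed $v$, the only critical value of $H+v$ that can stay in the window is a minimum, slightly below $\min_Qv$. Its orbits generate the part of class $v$ of the symplectic cohomology of $T^*\T^n$. By Viterbo's isomorphism with the loop product \cite{AS10}, the latter ring is $\F_2[\Z^n]\otimes H^*(\T^n)$.

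\medskip
\noindent{\bf (F4) Lagrangians.} Let $L=L_p$, with $p\in\Gamma$ and $r(p)>r_0$. A holomorphic disc on $L$ of area at most $E$ stays over the chart by Lemma \ref{lem-conf}, so it is constant. Hence we can define
\[ HF(L;A)=\varinjlim_{H|_A<0}HF(L,L;H) \]
over $\Lambda=\F_2[T^c\mid c\geq0]/(T^E)$, with solutions weighted by their topological energy. This is a $\Lambda$-algebra. For $c>0$ it has an element $T^c\cdot1$ which acts as $T^c$. Restriction maps are algebra maps preserving these elements. The closed-open map $\CO:SH(A)\to HF(L;A)$ is a ring homomorphism which commutes with restrictions and with $T^c$. For compact $A$, it sends the analogous element of $SH_{-c}(A)$, which is $T^cz^0$ in (\ref{eq-convex}), to $T^c\cdot1$.

Suppose that $L\subset A$. Using Hamiltonians which are almost constant near $L$, we get $HF(L;A)=H^*(L)\otimes\mathfrak m$ with the cup product. Here $\mathfrak m$ has the basis $T^c$, $0<c\leq E$, and higher powers of $T$ vanish. Let $\chi(x)\in\mathfrak m$ be the $H^0$-component of $\CO(x)$. Classes of positive degree in $H^*(\T^n;\F_2)$ have square zero, so
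\begin{equation}\label{eq-square}
\CO(x)^2=\chi(x)^2\cdot1.
\end{equation}
If $A=Q\ni p$ is convex, then $\chi$ vanishes in positive degrees, and
\begin{equation}\label{eq-chi}
\chi(z^v)=T^{v(p)}.
\end{equation}
The exponent is given by Stokes' theorem, and the coefficient is non-zero because $z^v$ is invertible in $T^*\T^n$.

\medskip
For $\hp$ as in (F2) and $L'=\hp(L)$, put $HF(L';A)=HF(L;\hp^{-1}A)$. By (F2), we have maps $\CO$ and $\chi$ for $L'$ as well. Define
\[ \tor(A)=\inf\{c\geq0\mid T^c\,HF(L';A)=0\}. \]
Note that $\tor(A)=E$ if $L'\subset A$.

Choose $\zeta\in C_c^\infty(U)$ with $\zeta^{-1}(1)=\overline U_0$. The components of the proper map $\Pi=(r,\zeta(y),\zeta(y)y):SM\to(0,\infty)\times\R^n$ Poisson commute. Call a set \emph{saturated} if it is a union of fibers of $\Pi$. Funnel regions and subsets of $\Gamma$ are saturated. The following consequence of the Mayer-Vietoris property is proved in the appendix.

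\begin{lemma}\label{lem-mv}
If $A_1$ and $A_2$ are saturated, then $\tor(A_1\cup A_2)\leq\tor(A_1)+\tor(A_2)$.
\end{lemma}

\subsection{The cohomology of a funnel region}
Let $Z\subset\{r>r_0\}$ be a funnel region of level $\ell$. For $k$ present and $v$ positive, we have $\min_{Q_k}v=a_k|v|$. Let $b_k(v)$ be the minimum of $v$ on $Q_k\cap\{r\geq\ell\}$; it is attained on $\{r=\ell\}$. As a function of $v$, it is homogeneous, superadditive and increasing in each $v_i$. By (\ref{eq-basis}),
\begin{equation}\label{eq-rim}
\tfrac12\,\ell s_k\min_iv_i\leq b_k(v)\leq a_k|v|+\ell s_k\min_iv_i.
\end{equation}

\begin{lemma}\label{lem-funnel}
The ring $SH_0(Z)$ is graded and lives in degrees $0,\dots,2n$. If $k$ is present, $v$ is positive and $b_k(v)>E$, then there is a unique class $z_k^v$ of degree $0$ which restricts to $z^v$ on $Q_k$ and to $0$ on every other $Q_{k'}$. It is non-zero exactly when $a_k|v|\leq E$, and then it has representatives of action arbitrarily close to $a_k|v|$. The non-zero $z_k^v$ form a basis of the part of degree $0$.
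\end{lemma}

\begin{proof}
\emph{Injectivity.} Let $H_0(r)$ equal a large constant for $r\leq\ell-\ep$, then decrease strictly, and equal $-\ep$ near $\{r\geq\ell\}$. Its constant orbits have action $-\ep$ or large. Its other orbits have action at least $\kappa r_0-\ep>E$. In particular,
\begin{equation}\label{eq-zero}
SH_0(\{r\geq\ell\})=0.
\end{equation}
Modify $H_0$ inside small disjoint neighborhoods $N_k$ of the $Q_k$, to a toric Hamiltonian $H$ which equals $-\ep$ near each $Q_k$. This gives a cofinal family for $Z$ whose orbits in the window lie in $\bigcup N_k$. After a small toric perturbation, the corresponding critical points are non-degenerate. The claim on degrees now follows from (F3).

Let $x\neq0$ be a cocycle of degree $0$ for such an $H$. Let $\gamma$ be an orbit of least action in $x$, and suppose that it lies in $N_k$. Choose a toric $H'\geq H$ which equals $H$ on $N_k$ and is a large constant outside a slightly larger neighborhood. These $H'$ are cofinal for $Q_k$. For action reasons, the only continuation solution from an orbit of $x$ to $\gamma$ is the constant one. So the image of $x$ is a non-zero cochain. It is not exact, since there are no cochains of degree $-1$. Passing to the limit, we find that $SH_0(Z)\to\bigoplus_kSH_0(Q_k)$ is injective in degree $0$.

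\emph{The possible monomials.} Suppose that a non-zero $z^v$ occurs in the restriction of a class to $Q_k$. By (\ref{eq-zero}), this class vanishes on the convex set $Q_k\cap\{r\geq\ell\}$. So (\ref{eq-convex}) gives $v>E$ on that set, while $\min_{Q_k}v\leq E$. All vertices of $Q_k$ other than the apex $(a_k,\dots,a_k)$ lie in $\{r\geq\ell\}$. Hence $v$ is positive and $b_k(v)>E$.

\emph{Existence.} Let $a_k|v|\leq E<b_k(v)-4\ep$, with $\ep$ small. Fix $q_0\in Q_k\cap\{r\geq\ell\}$. Let $g$ be the gauge function, centered at $q_0$, of a thin neighborhood of $Q_k$ with smooth, positively curved boundary. Let $f\geq0$ be supported in $[1,1+\eta]$, with $\eta$ small. We require that $f$ is strictly convex and increasing until it exceeds $E+1$, and that afterwards $f'\leq0$ wherever $f\leq E+1$. Let $\beta$ be a cut-off function equal to $1$ on $(-\infty,E+2\ep]$ and to $0$ on $[E+3\ep,\infty)$. Put
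\[ H_f(q)=\beta(v(q))f(g(q))-\ep, \]
extended by $-\ep$ to $SM$. If the neighborhood is thin enough, then $H_f=-\ep$ on $Z$, and $v>0$ on $\{g\leq1+\eta\}$.

Let $q$ be a critical point of $H_f+v$ with value at most $E$. Then $\beta\circ v=1$ near $q$, so $f'(g)\,dg=-v$ at $q$. Evaluating on $q-q_0$ gives
\begin{equation}\label{eq-radial}
f'(g(q))\,g(q)=v(q_0)-v(q)>0.
\end{equation}
Thus $g(q)$ lies in the convex range of $f$. In that range there is exactly one critical point. It is a non-degenerate minimum, with value slightly below $a_k|v|$. Its generator of degree $0$ defines a class in $SH_0(Z)$.

Replace $f$ by a non-decreasing function $\tilde f\geq f$ which agrees with $f$ on its convex range, and replace $\beta$ by $1$. This increases $H_f$ without changing it near the minimum. By (F3), our class therefore restricts to $z^v$ on $Q_k$.

Next, take a non-increasing function $\bar f\geq f$ which vanishes on $[1+\eta,\infty)$. Then $H_{\bar f}\geq H_f$, and $H_{\bar f}<0$ on the other $Q_{k'}$. By (\ref{eq-radial}), $H_{\bar f}$ has no orbit of class $v$ in the window. The restrictions to the other $Q_{k'}$ factor through $H_{\bar f}$, so they vanish.
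\end{proof}

By uniqueness, $z_k^vz_k^{v'}=z_k^{v+v'}$. Likewise, restriction from $\frac13Z$ to $Z$ sends $z_k^v$ to $z_k^v$. Restriction to the funnel region obtained by omitting $P_k$ sends $z_k^v$ to $0$.

\subsection{Proof of Theorem \ref{thm-lock}}
Put $a=a_j$ and $E=Ka$, where $K=20n^2$ in case (a) and $K=20n^2C$ in case (b). In both cases $j$ is present in $Z$, and
\begin{equation}\label{eq-E}
E<s_j/(6C).
\end{equation}
By (\ref{eq-sandwich}) and homogeneity, $B^{-2}r\leq r\circ\hp\leq B^2r$. All the sets used below lie in $\{r>r_0\}$, where $r_0=1/(4B^2)$. Choose $j_0(B)$ so that, for $j\geq j_0(B)$,
\[ s_j\leq\frac{\kappa r_0}{8B^2},\qquad \frac{s_j}{s_{j-1}}\leq\frac1{2nB},\qquad\frac{s_{j+1}}{s_j}\leq\frac1{2nB}. \]
Then subsection \ref{ssec-floer} applies. Since $Z,Z'\subset\{r\geq1/B\}$, we have $a_k,a'_k\geq s_k/(2nB)$. Therefore
\begin{equation}\label{eq-scales}
s_k\leq E\ \text{ for } k>j,\qquad a'_k>E\ \text{ for }k<j.
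\end{equation}

Let $Q$ be the $j$-th simplex of $Z$. Compose the maps
\[ SH_0(Z')\cong SH_0(\hp^{-1}Z')\to SH_0(Z)\to SH_0(Q) \]
with the projection to degree $0$, and write $z^v=z_1^{v_1}\cdots z_n^{v_n}$. By Lemma \ref{lem-funnel}, we obtain a ring homomorphism
\[ \Theta:SH_0(Z')\to\F_2[z_1,\dots,z_n]/(\text{monomials of degree}>K), \]
all of whose values are divisible by $z_1\cdots z_n$. Let $\ord$ be the lowest degree occurring in a polynomial, with $\ord0=\infty$. Thus $\ord\Theta(x)\geq n$ for all $x$. The order of a product is the sum of the orders if this sum is at most $K$, and is $\infty$ otherwise.

To avoid confusion with the variables $z_i$, write $x_k^v$ for the classes given by Lemma \ref{lem-funnel} for $Z'$. From now on $b_k$, $Q_k$ and $\ell$ refer to $Z'$. The maps above do not decrease action, and $z^v$ has action $a|v|$ on $Q$. Hence
\begin{equation}\label{eq-action}
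a\cdot\ord\Theta(x_k^v)\geq a'_k|v|.
\end{equation}
Put $u_0=(1,\dots,1)$ and $u_i=u_0+e_i$ for $1\leq i\leq n$, in the coordinates of $\Gamma_j$.

\begin{proof}[Proof of (a)]
By (\ref{eq-rim}) and (\ref{eq-E}), the class $z_j^{u_0}$ is defined on $(3C)^{-1}Z$. Since $\frac13Z'\subset\hp((3C)^{-1}Z)$, it gives a class on $\frac13Z'$. The restriction $x\in SH_0(Z')$ of that class satisfies $\Theta(x)=z_1\cdots z_n$.

By Lemma \ref{lem-funnel} for $\frac13Z'$, the class $x$ is the sum of a class $x_+$ of positive degree and of classes $x_k^v$ with $b_k(v)>3E$. Since $x_+^{2n+1}=0$, we have $\ord\Theta(x_+)>K/(2n+1)>n$. So there are $k$ and $v$ with
\[ \ord\Theta(x_k^v)=n,\qquad a'_k|v|\leq E,\qquad b_k(v)>3E. \]

Suppose that all $v_i\geq2$. Then $v=v'+v''$ with integers $v'_i,v''_i\geq v_i/3$, so $b_k(v'),b_k(v'')>E$. Hence $x_k^v=x_k^{v'}x_k^{v''}$, and its image has order at least $2n$. This is a contradiction, so $\min_iv_i=1$. Now (\ref{eq-rim}) gives
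\begin{equation}\label{eq-level}
\ell s_k>2E.
\end{equation}
Together with $a'_k\leq E$ and (\ref{eq-scales}), this forces $k=j$. Finally, (\ref{eq-action}) gives $na\geq a'_j|v|\geq na'_j$.
\end{proof}

\begin{proof}[Proof of (b)]
The argument above applies with the new value of $K$. It gives a positive $v$ with $\ord\Theta(x_j^v)=n$. By (\ref{eq-level}) and (\ref{eq-rim}), the class $x_j^u$ is defined for every positive $u$. Put $y_u=\Theta(x_j^u)$, so that $y_uy_{u'}=y_{u+u'}$.

\medskip
\emph{Step 1: the leading terms.} The product $y_{u_0}y_{2v-u_0}=y_v^2$ has order $2n$. So $y_{u_0}$ has order $n$, and its leading term is $z_1\cdots z_n$.

Suppose that $\ord y_{u_i}=n$ for some $i\geq1$, and let $N=\lceil nC\rceil$. Since $Nn\leq K$, the relation $y_{u_i}^N=y_{u_0}^{N-1}y_{u_0+Ne_i}$ gives $\ord y_{u_0+Ne_i}=n$. But (\ref{eq-action}) and $a'_j\geq a/C$ show that this order is at least $(n+N)/C>n$. Hence $\ord y_{u_i}\geq n+1$ for all $i\geq1$.

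The relation $y_{u_1}\cdots y_{u_n}=y_{u_0}^{n+1}$ now shows that all these orders equal $n+1$. It also shows that the leading term of $y_{u_i}$ is $z_1\cdots z_n\,l_i$, where the $l_i$ are linear forms with $l_1\cdots l_n=z_1\cdots z_n$. By unique factorization there is a permutation $\pi$ such that
\begin{equation}\label{eq-lead}
y_{u_i}=z_1\cdots z_n\,z_{\pi(i)}+(\text{terms of degree}\geq n+2).
\end{equation}

\medskip
\emph{Step 2: the closed-open map.} Let $p\in\Gamma_j^*$. By homogeneity we may assume that $\min_ip_i=a$, and then $p\in Q$. Put $L'=\hp(L_p)\subset Z'$, $q=\pi p$ and $c_i=u_i(q)$. The definition of $\Gamma_j^*$ gives $c_i<(n+2)a$.

By (\ref{eq-chi}), the map $\chi$ for $L'$ on $SH_0(Z')$ is obtained from $\Theta$ by substituting $z_i=T^{p_i}$. The leading term in (\ref{eq-lead}) becomes $T^{c_i}$, and the other terms have exponent at least $(n+2)a$. By (\ref{eq-square}), there are units $\omega_i\in\Lambda$ such that
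\begin{equation}\label{eq-co}
\CO(x_j^{u_i})^2=\omega_iT^{2c_i}\cdot1,\qquad 1\leq i\leq n.
\end{equation}
These identities persist after restriction to subsets of $Z'$.

\medskip
\emph{Step 3: the intersection.} Suppose that $L'\cap L_q=\emptyset$. The vectors $u_1,\dots,u_n$ are linearly independent and $L'$ is compact. So, for small $\eta>0$, the torus $L'$ is covered by the following $2n+1$ sets: the funnel region $A_0$ obtained from $Z'$ by omitting $P_j$, and the convex sets
\[ A_i^\pm=Q_j\cap\{\pm(u_i-c_i)\geq2\eta\}. \]
We bound $\tor$ on each of them, discarding the empty ones.

On $A_0$ the class $x_j^{u_1}$ vanishes. So (\ref{eq-co}) gives $\tor(A_0)\leq2c_1$.

On $A_i^+$ we have $z^{u_i}=T^{c_i+\eta}w$, where $w=T^{-c_i-\eta}z^{u_i}\in SH(A_i^+)$. By (\ref{eq-co}), the element $e=T^{2c_i}\cdot1$ satisfies $e=\omega_i^{-1}T^{2\eta}\CO(w)^2e$. Iterating and using $T^E=0$, we get $e=0$. Thus $\tor(A_i^+)\leq2c_i$.

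On $A_i^-$ we have $wz^{u_i}=T^{c_i-\eta}z^0$, where now $w=T^{c_i-\eta}z^{-u_i}\in SH(A_i^-)$. By (\ref{eq-co}), the element $e=T^{2c_i-2\eta}\cdot1$ satisfies $e=\omega_iT^{2\eta}\CO(w)^2e$. Again $e=0$, so $\tor(A_i^-)\leq2c_i$.

The union $A$ of these sets contains $L'$. Lemma \ref{lem-mv} then gives
\[ E=\tor(A)\leq2(2n+1)(n+2)a<20n^2a\leq E, \]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm-flat}}
Define a continuous homogeneous function $m_j$ on $SM$ by $m_j=\min_iq_i/s_j$ on $\Gamma_j$ and $m_j=0$ elsewhere. By (\ref{eq-basis}),
\begin{equation}\label{eq-m}
m_j\leq r\ \text{ on }SM,\qquad r\leq4n\,m_j\ \text{ on }\Gamma_j^*.
\end{equation}
Let $(t_k)$ be real numbers, only finitely many of them positive. Then the set where $\max(r,\max_ke^{t_k}m_k)\geq1$ is the funnel region of level $1$ with parameters $a_k=s_ke^{-t_k}$.

Let $V_j\subset M$ be the connected open set lying under $\Gamma_j^*$. Fix a smooth function $\tau_j:M\to[0,1]$ with maximum $1$ and compact support in $V_j$. We choose it invariant under $\T^n$ and under the permutations of the $q_i$, and we regard it also as a function on $SM$. Note that $\tau_j(\Gamma_j^*)=[0,1]$. Put $c_*=\ln(120n^2)$.

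\begin{proof}[Proof of Theorem \ref{thm-flat}]
Let $C=e^{8D+4}$, $t=16D+9+c_*$, $B=Ce^t$ and $j=j_0(B)$. Put $h=\max(r,e^tm_j)$ and $Z=\{h\geq1\}$. By (\ref{eq-m}), $h=e^tm_j$ on $\Gamma_j^*$. So there is a smooth form $\alpha_*$ such that $|\ln h_{\alpha_*}-\ln h|\leq1$ everywhere and $h_{\alpha_*}=e^t\sum_iq_i/(ns_j)$ on $\Gamma_j^*$. Let $\tau=\tau_j$.

Put $\alpha=e^{F\circ\tau}\alpha_*$ and $\beta=e^{G\circ\tau}\alpha_*$. Clearly $\dC(\alpha,\beta)\leq\|F-G\|_\infty\leq2D$. Conversely, suppose that (\ref{eq-dist}) holds with some $\delta\leq2D$. Then $|\ln h\circ\hp-\ln h|\leq4D+2$, so Theorem \ref{thm-lock}(b) applies with $Z'=C^{-1/2}Z$. For $p\in\Gamma_j^*$, evaluate (\ref{eq-dist}) at a point of $L_p$ whose image lies in $L_{\pi p}$. Since $h_{\alpha_*}$ and $\tau$ are invariant under $\pi$, we get $|F(\tau(p))-G(\tau(p))|\leq\delta$. Hence $\delta\geq\|F-G\|_\infty$.
\end{proof}

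\subsection{Proof of Theorem \ref{thm-main}}
We use funnels of two kinds. Those of the first kind detect short distances by Theorem \ref{thm-lock}(b). Those of the second kind detect long distances by Theorem \ref{thm-lock}(a).

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume that $D\geq3(c_*+2)$. Fix a dense sequence $x_1,x_2,\dots$ in $X$, and put $|x|=d(x,x_1)$.

The $1$-Lipschitz functions $X\to[0,D]$ form a compact, convex, metrizable set in the topology of pointwise convergence. As in the classical Banach-Mazur theorem, this set is the image of a continuous path $(f_s)_{s\in[0,1]}$: map the Cantor set onto it and interpolate linearly. The functions $F_x(s)=f_s(x)$ are continuous and satisfy
\begin{equation}\label{eq-F}
0\leq F_x\leq D,\qquad\|F_x-F_y\|_\infty=\min(d(x,y),D).
\end{equation}

\emph{The construction.} For integers $R\geq1$, $1\leq\rho\leq8R/9$ and $\nu\geq2$, put
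\[ Y_{R,\rho,\nu}=\{x\in X\mid R-1\leq|x|<R,\ \ d(x,x_\nu)<\rho\leq d(x,\{x_1,\dots,x_{\nu-1}\})\}. \]
Let $B_R=e^{2R+11D}$. Assign an index $j\geq j_0(B_R)$ to each $R$, and also to each triple $(R,\rho,\nu)$ with $Y_{R,\rho,\nu}\neq\emptyset$, so that all these indices are distinct. Define
\[ t_j(x)=\begin{cases}
9D+\min(F_x\circ\tau_j,\ |x|-R+12D)&\text{if $j$ is assigned to $R$},\\
\rho-1-d(x,Y_{R,\rho,\nu})&\text{if $j$ is assigned to $(R,\rho,\nu)$},\\
0&\text{otherwise}.
\end{cases} \]
Each $t_j(x)$ is a continuous function on $M$, and $\|t_j(x)-t_j(y)\|_\infty\leq d(x,y)$. In the second case the triangle inequality gives
\[ t_j(x)\leq|x|-R/9,\qquad t_j(x)\leq d(x,\{x_1,\dots,x_{\nu-1}\})-1. \]
So, for each $x$, only finitely many $t_j(x)$ take a positive value, and all of them are at most $\max(|x|,10D)$. By (\ref{eq-m}), the function
\[ h_x=\max\big(r,\ \max_je^{t_j(x)}m_j\big) \]
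is continuous, positive and homogeneous. Let $\Psi(x)$ be the corresponding form. It equals $\alpha_0$ outside the chart. Since $|\ln h_x-\ln h_y|\leq d(x,y)$, the upper bound holds.

\medskip
\emph{Reduction to Theorem \ref{thm-lock}.} Let $Z_x=\{h_x\geq1\}$. Replacing $F_x$ by the constant $0$ or $D$ gives funnel regions $Z_x^-$ and $Z_x^+$ of level $1$, with
\[ Z_x^-\subset Z_x\subset Z_x^+\subset e^{-D}Z_x^-. \]
Fix $x,y\in X$ with $|x|\geq|y|$. Put $\Delta=d(x,y)$ and $R=\lfloor|x|\rfloor+1$, so that $\Delta\leq2|x|<2R$. Suppose that
\[ |\ln h_y\circ\hp-\ln h_x|\leq\delta\quad\text{with}\quad\delta\leq\max(D,\Delta/10). \]
Then (\ref{eq-sandwich}) holds for
\[ Z=Z_x^-,\qquad Z'=e^{-\delta}Z_y^+,\qquad C=e^{2\delta+2D}. \]
Moreover, $C\leq B_R$ and $Z,Z'\subset\{r\geq1/B_R\}$.

\medskip
\emph{The case $\Delta\leq10D$.} Here $C\leq e^{4D}$. Let $j$ be the index assigned to $R$. Since $|y|-R+12D\geq D$, we have $t_j(x)=9D+F_x\circ\tau_j$, and similarly for $y$. For the same reason, $a_j=s_je^{-9D}$ and $a'_j=a_je^{-D-\delta}\geq a_j/C$. As $D>c_*$, Theorem \ref{thm-lock}(b) applies.

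On $\Gamma_j^*$ we have $h_x=e^{9D+F_x\circ\tau_j}m_j$, and similarly for $y$. Both $m_j$ and $\tau_j$ are invariant under permutations. Evaluating at the intersection points, as in the proof of Theorem \ref{thm-flat}, gives $\delta\geq\|F_x-F_y\|_\infty$. By (\ref{eq-F}),
\[ \dC(\Psi(x),\Psi(y))\geq\min(\Delta,D)\geq\Delta/10. \]
This also proves the equality for $\Delta\leq D$.

\medskip
\emph{The case $\Delta>10D$.} Here $\delta\leq\Delta/10$, and we derive a contradiction. Put $\rho=\lfloor4\Delta/9\rfloor$, so that $\rho\leq8R/9$ and $\rho<|x|$. Let $\nu$ be the first index with $d(x,x_\nu)<\rho$. Then $\nu\geq2$ and $x\in Y:=Y_{R,\rho,\nu}$. For the index $j$ assigned to this triple,
\[ t_j(x)=\rho-1>\tfrac49\Delta-2>\tfrac25\Delta+c_*>\ln C+c_*. \]
So Theorem \ref{thm-lock}(a) applies and gives $t_j(y)+\delta\geq t_j(x)$, that is, $d(y,Y)\leq\delta$. The diameter of $Y$ is at most $2\rho$. Hence
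\[ \Delta\leq\delta+2\rho\leq\big(\tfrac1{10}+\tfrac89\big)\Delta<\Delta, \]
which is absurd. Therefore $\dC(\Psi(x),\Psi(y))\geq\Delta/10$.
\end{proof}

\section{Appendix}
We prove Lemma \ref{lem-mv} by adapting the argument of Varolgunes \cite{Var18} to our truncated groups. The Lagrangian version of his theorem is stated, for closed manifolds, in \cite{TV20}. We transport all Floer data for $L$ by $\hp$, and work with $L'$.

\begin{proof}[Proof of Lemma \ref{lem-mv}]
Restriction maps preserve the elements $T^c\cdot1$, so $\tor$ is monotone under inclusion. It is therefore enough to construct an exact sequence of $\Lambda$-modules
\begin{equation}\label{eq-mv}
HF(L';A_1\cap A_2)\to HF(L';A_1\cup A_2)\to HF(L';A_1)\oplus HF(L';A_2).
\end{equation}
Indeed, this gives $\tor(A_1\cup A_2)\leq\min_i\tor(A_i)+\max_i\tor(A_i)$. In doing so we may replace the second boundary condition $L'$ by a $C^\infty$-small Hamiltonian push-off. By the usual continuation argument, this changes each value of $\tor$ by an amount which tends to zero with the Hofer norm of the push-off.

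For $i=1,2$, choose a cofinal sequence $f_i^\nu$ of Hamiltonians for $A_i$ which are functions of $\Pi$. We can arrange that $f_i^{\nu+1}\geq f_i^\nu+10\ep_\nu$ for some decreasing sequence $\ep_\nu\to0$. Fix $\nu$ and drop it from the notation. Let $\vartheta\geq0$ be a smooth function which vanishes on $(-\infty,\ep]$ and satisfies $|\vartheta(t)-\max(t,0)|\leq2\ep$. With $f=f_1-f_2$, put
\begin{align*}
H_{00}&=f_1-\vartheta(f),&H_{10}&=f_1,\\
H_{01}&=f_1-\vartheta(f)+\vartheta(-f),&H_{11}&=f_1+\vartheta(-f).
\end{align*}
These are within $4\ep$ of $\min(f_1,f_2)$, $f_1$, $f_2$ and $\max(f_1,f_2)$, respectively. As $\nu$ varies, they form increasing cofinal sequences for $A_1\cup A_2$, $A_1$, $A_2$ and $A_1\cap A_2$. For a generic push-off, all chords of these countably many Hamiltonians are non-degenerate.

The continuation maps for $H_{00}\leq H_{10},H_{01}\leq H_{11}$, together with the homotopy between the two compositions, form a total complex. It is free of finite rank over $\Lambda$. Reduce it modulo the maximal ideal of $\Lambda$. Then only constant solutions contribute.

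The function $f$ Poisson commutes with all four Hamiltonians, so it is constant along each chord. The reduced complex thus splits into the part with $f\leq0$ and the part with $f>0$. Near $\{f\leq0\}$ we have $H_{00}=H_{10}$ and $H_{01}=H_{11}$. On the first part these two continuation maps are therefore the identity, and this part is acyclic. Near $\{f>0\}$ we have $H_{00}=H_{01}$ and $H_{10}=H_{11}$, so the second part is acyclic as well.

Since $\Lambda$ is a local ring, the total complex itself is acyclic. This gives a long exact sequence for each $\nu$. These sequences commute with the continuation maps in $\nu$, because the space of monotone continuation data is contractible. Their direct limit contains (\ref{eq-mv}).
\end{proof}

\end{document}
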